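\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}
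\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Pseudo-Riemannian Dirac operators]{Pseudomodes and the spectrum of pseudo-Riemannian Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a generic metric of signature $(p,q)$, $1\le p\le q$, on a closed spin manifold, the spectrum of the Dirac operator is shown to be the whole complex plane, unless $p$ is even and $q$ is divisible by a power of two larger than $p$. In the signatures $(2,4k)$, $(4,8k)$ and $(8,16)$ we find open sets of metrics with discrete spectrum. This decides whether the spectrum can stably differ from $\C$ for all odd $p$, for all $p\le5$ and in all dimensions up to $13$. We also show that on a non-compact manifold the spectrum does depend on the auxiliary time-like bundle, a point left open by Reincke.
\end{abstract}
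\maketitle

\section{Introduction}

\subsection{Motivations}
On a closed Riemannian spin manifold the Dirac operator is elliptic and self-adjoint, and its discrete spectrum is a basic geometric invariant. For an indefinite metric both properties are lost. Baum \cite{Baum81,Baum94} showed that the operator still has a natural closed realisation, which up to a constant factor is self-adjoint in a Krein space. This realisation underlies the theory of pseudo-Riemannian spectral triples \cite{Strohmaier}. Self-adjointness in a Krein space gives symmetries of the spectrum, but it does not guarantee a single point in the resolvent set.

To our knowledge, the spectrum has been determined only in explicit examples, see \cite{Baum81,Reincke,KK} and the references there. Reincke \cite{Reincke} computed it for $\R^{p,q}$, for flat tori and for products of a Lorentzian two-torus with a closed even-dimensional Riemannian manifold. Each time he obtained the whole complex plane. It is therefore natural to ask whether this is the rule for general metrics. He also posed the problem of how the spectrum depends on the time-like bundle that enters the definition of the Hilbert space. He proved that it does not change within a quasi-isometry class, and so in particular on a closed manifold.

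A standard way of locating the spectrum or pseudospectrum of a non-self-adjoint operator is to construct approximate eigenfunctions, called \emph{pseudomodes}, by the WKB method with a complex phase \cite{Davies,DSZ}. The aim of this paper is to do so for an arbitrary indefinite metric. The quality of the pseudomodes turns out to be governed by parallel transport along null geodesics, and the outcome depends on an arithmetic property of the signature.

\subsection{The model and main results}
Let $(M,g)$ be a connected pseudo-Riemannian manifold without boundary, with $p$ negative and $q$ positive directions, and let $n:=p+q$. Replacing $g$ by $-g$ multiplies the Dirac operator by $\pm i$, so we assume $1\le p\le q$. A \emph{spin manifold} is always time- and space-oriented and carries a $\mathrm{Spin}_0(p,q)$-structure. Let $S$ be the complex spinor bundle, of rank $2^{\lfloor n/2\rfloor}$, with Clifford multiplication $\gamma(v)^2=-g(v,v)$ and Levi-Civita connection $\nabla$. The Dirac operator and its square are
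\begin{equation}\label{D}
D=g^{jk}\gamma(\partial_j)\nabla_k,\qquad D^2=-\operatorname{tr}_g\nabla^2+\tfrac14\,\mathrm{Scal}.
\end{equation}

Following \cite{Baum81}, choose a time-like subbundle $T\subset TM$ of rank $p$. It defines the Riemannian metric $r:=-g|_T\oplus g|_{T^\perp}$. It also defines a Hermitian product $(\cdot,\cdot)$ on $S$, for which $\gamma(v)$ is Hermitian if $v\in T$ and skew-Hermitian if $v\in T^\perp$. A suitable multiple $J$ of Clifford multiplication by the volume element of $T$ is a unitary involution such that
\begin{equation}\label{J}
J\gamma(v)J=(-1)^{p-1}\gamma(v)^*,\qquad (J\cdot,\cdot)\ \text{ is parallel}.
\end{equation}
We write $D$ also for the closure in $L^2(S)$ of the operator defined on $C_0^\infty(S)$. If $M$ is closed, then by Friedrichs' lemma its domain is $\{u\in L^2:Du\in L^2\}$, and
\begin{equation}\label{Krein}
D^*=(-1)^pJDJ .
\end{equation}

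We call the signature $(p,q)$ \emph{exceptional} if
\begin{equation}\label{exc}
p\text{ is even and }q\text{ is divisible by a power of two larger than }p.
\end{equation}
The following statement summarises Lemma~\ref{generic} and Theorems~\ref{thmA} and~\ref{thmB}. Spaces of metrics carry the $C^\infty$ topology.

\begin{theorem}\label{main}
\begin{enumerate}[i)]
\item If $(p,q)$ is not exceptional, then on every closed manifold there is a residual set of metrics of signature $(p,q)$ for which $\sigma(D)=\C$, whatever the spin structure.
\item If $(p,q)$ equals $(2,4k)$, $(4,8k)$ or $(8,16)$, where $k\ge1$, then some closed spin manifold carries a non-empty open set of metrics of this signature for which $\sigma(D)$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{enumerate}
\end{theorem}

The only exceptional signatures with $p\le5$ are $(2,4k)$ and $(4,8k)$. The two parts therefore give a complete classification if $p$ is odd, if $p\le5$, or if $n\le13$. We do not decide the remaining exceptional signatures, the first of which is $(6,8)$.

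Our second result concerns Reincke's problem. It shows that his quasi-isometry hypothesis cannot be dropped, even if $r$ is required to be complete.

\begin{theorem}\label{depend}
There is a non-compact spin manifold of signature $(2,4)$ with two time-like bundles $T_1,T_2$, both giving complete Riemannian metrics, such that $\sigma(D)$ has Lebesgue measure zero for $T_1$ and equals $\C$ for $T_2$.
\end{theorem}

\subsection{Comparison between Lorentzian and higher signatures}
A null vector $\ell$ has a \emph{screen} $\ell^\perp/\R\ell$, of signature $(p-1,q-1)$.
\begin{enumerate}[a)]
\item For $p=1$ the screen is definite. Parallel transport can only rotate it, and pseudomodes exist along every long null geodesic.
\item For $p\ge2$ parallel transport can boost the screen, with rapidities $\mu_1,\dots,\mu_{p-1}$. Spinors are then amplified by the factors $\exp(\sum\pm\mu_i)$ or their powers. Our pseudomodes require one of these signed sums to vanish.
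\item Reversing a geodesic reverses the boost. If no signed sum vanishes, the null directions at one point therefore carry an odd family of linear maps. Steenrod squares exclude such a family unless \eqref{exc} holds.
\item In our examples $p-1$ is odd and all the rapidities are equal. No signed sum vanishes, and $D$ is Fredholm although it is not elliptic.
\end{enumerate}
Two classical ideas lie behind this picture: the transport of polarisations along bicharacteristics \cite{Dencker}, and the link between invertibility and exponential dichotomy \cite{CL}. What we need of them is proved below.

\subsection{Notation}
\begin{enumerate}[1)]
\item $\|\cdot\|$ is the norm of $L^2(S)$, and $\|\cdot\|_s$ is the Sobolev norm of order $s$.
\item $\Box:=\operatorname{div}\grad$ is taken with respect to $g$, which is extended complex bilinearly.
\item $a\lesssim b$ means $a\le Cb$ with $C$ independent of the parameters under discussion.
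\item Cohomology has coefficients in $\Z/2$ unless stated otherwise, and $\Sq$ is the total Steenrod square.
\end{enumerate}

\subsection{Outline of the paper}
Section~\ref{sWKB} attaches a pseudomode to a spinor field along a null geodesic. In Section~\ref{sgen} we find suitable geodesics in all non-exceptional signatures. Section~\ref{sexc} contains the examples with discrete spectrum and the proof of Theorem~\ref{depend}.

\section{WKB construction}\label{sWKB}

\subsection{First steps}
In this section $M$ need not be compact. Let $c:I\to M$ be a null geodesic on a compact interval, with affine parameter $s$ and velocity $\ell$. The components of $\ell$ in $T$ and $T^\perp$ have the same $r$-length, which we denote by $\nu(s)>0$. The Clifford relations give
\[
\gamma(\ell)^2=0,\qquad \gamma(\ell)\gamma(\ell)^*+\gamma(\ell)^*\gamma(\ell)=4\nu^2 .
\]
Hence $\K:=\ker\gamma(\ell)=\operatorname{ran}\gamma(\ell)$ is a parallel subbundle of half rank along $c$. Using also \eqref{J}, we obtain
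\begin{equation}\label{K}
(2\nu)^{-1}\gamma(\ell):\K^\perp\to\K\ \text{ is unitary},\qquad J\K=\K^\perp .
\end{equation}
For a non-zero smooth section $\psi$ of $\K$ supported in the interior of $I$, put
\begin{equation}\label{R}
\mathcal R(c,\psi):=\frac{\int\nu^{-2}|\nabla_s\psi|^2\,\dd s}{\int|\psi|^2\,\dd s}.
\end{equation}
We shall realise this number by pseudomodes. As for Dirac operators on the line \cite{KN}, the WKB analysis is applied to an associated second order equation, here given by \eqref{D}.

\subsection{The eikonal and transport equations}
Choose a local diffeomorphism $\iota$ from $U:=I\times\{z\in\R^{n-1}:|z|<\delta\}$ to $M$ with $\iota(s,0)=c(s)$, and pull all structures back to $U$. The next lemma is the usual Gaussian beam construction \cite{Ralston}. The signature plays no role in it, as the proof shows.

\begin{lemma}\label{beam}
There are a smooth $\varphi:U\to\C$, a smooth $\rho:I\to\C\setminus\{0\}$ and $m>0$ such that $\varphi=0$ and $\grad\varphi=\ell$ on the axis $z=0$, and
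\begin{equation}\label{eik}
\im\varphi\gtrsim|z|^2,\qquad g(\dd\varphi,\dd\varphi)=O(|z|^3),\qquad 2\dot\rho+\Box\varphi(s,0)\,\rho=0 .
\end{equation}
Moreover, for every continuous $f$ with compact support in the interior of $U$,
\begin{equation}\label{flux}
\lim_{h\to0}h^{-(n-1)/2}\int_Uf\,|\rho e^{i\varphi/h}|^2\,\dd\mathrm{vol}=m\int_If(s,0)\,\dd s .
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta(s):=g(\ell,\cdot)$, so that $(c,\zeta)$ is a Hamiltonian trajectory of $H:=\frac12g^{-1}$. At one value of $s$ choose a complex symmetric matrix $\mathsf M$ with $\mathsf M\partial_s=\dot\zeta$ whose $z$-block is $i$ times the identity. Transport its graph by the linearised flow. This gives complex Lagrangian spaces on which the invariant form $\im(\overline{\delta x}\cdot\delta\zeta)$ is non-negative, with kernel spanned by $(\partial_s,\dot\zeta)$. A vertical vector in such a space lies in the kernel, so it is zero.

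The transported spaces are thus graphs of symmetric matrices $\mathsf M(s)$. They satisfy $\mathsf M\partial_s=\dot\zeta$, their $z$-blocks have positive imaginary part, and they solve the Riccati equation
\[
\dot{\mathsf M}+H_{xx}+H_{x\zeta}\mathsf M+\mathsf MH_{\zeta x}+\mathsf MH_{\zeta\zeta}\mathsf M=0 .
\]
Put $\varphi:=\zeta(s)\cdot(0,z)+\frac12\mathsf M(s)(0,z)\cdot(0,z)$. Since $\zeta(\partial_s)=0$, on the axis $\varphi$ has differential $\zeta$ and Hessian $\mathsf M$. The Hamilton and Riccati equations then say that $H(x,\dd\varphi)$ vanishes there to third order. Define $\rho$ by the last equation in \eqref{eik}.

Laplace's method gives \eqref{flux} with a continuous function $m(s)>0$ under the integral sign. To see that it is constant, take $f\in C_0^\infty$ equal to $\chi(s)$ near the axis. By \eqref{eik} and the identity $2g(\dd\re\varphi,\dd\im\varphi)=\im g(\dd\varphi,\dd\varphi)$,
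\[
\operatorname{div}\big(f|\rho e^{i\varphi/h}|^2\grad\re\varphi\big)=|\rho e^{i\varphi/h}|^2\big(\chi'+O(|z|+|z|^3/h)\big).
\]
Integrating and letting $h\to0$ yields $\int\chi'm\,\dd s=0$ for all $\chi$.
\end{proof}

\subsection{The pseudomode}
\begin{proposition}\label{pseudo}
Assume that $c$ does not pass twice through the same point in the same direction. For every $\lambda\in\C$ and every $\psi$ as in \eqref{R} there are $\Psi_h\in C_0^\infty(S)$, supported in any given neighbourhood of $c(I)$, such that $\Psi_h/\|\Psi_h\|\to0$ weakly and
\[
\lim_{h\to0}\frac{\|(D-\lambda)\Psi_h\|^2}{\|\Psi_h\|^2}=\mathcal R(c,\psi).
\]
\end{proposition}

\begin{proof}
Choose a compactly supported spinor $a$ along $c$ with $\gamma(\ell)a=\psi$, and split $\nabla_sa=a^\parallel+a^\perp$ according to $\K\oplus\K^\perp$. Then $\gamma(\ell)a^\perp=\nabla_s\psi$, so $2|a^\perp|=\nu^{-1}|\nabla_s\psi|$ by \eqref{K}. Choose a compactly supported $b$ with $\gamma(\ell)b=2a^\parallel$. Extend $\rho a$ and $\rho b$ to compactly supported spinor fields $\mathsf a,\mathsf b$ on $U$, and set
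\[
u_h:=h(D+\lambda)(e^{i\varphi/h}\mathsf a)+he^{i\varphi/h}\mathsf b=e^{i\varphi/h}\big(i\rho\psi+O(|z|+h)\big).
\]
By \eqref{D} and \eqref{eik},
\begin{align*}
(D-\lambda)u_h&=e^{i\varphi/h}\Big(h^{-1}g(\dd\varphi,\dd\varphi)\mathsf a-i(2\nabla_{\grad\varphi}\mathsf a+\Box\varphi\,\mathsf a)+i\gamma(\grad\varphi)\mathsf b+O(h)\Big)\\
&=e^{i\varphi/h}\big(-2i\rho a^\perp+O(|z|+|z|^3/h+h)\big).
\end{align*}
The errors have relative size $O(h^{1/2})$ in $L^2$. So \eqref{flux} gives the asserted limit for $u_h$ on $U$.

Let $\Psi_h$ be the push-forward of $u_h$, obtained by summing over preimages under $\iota$. This operation commutes with $D$, and we claim that it does not change the leading terms of the two norms.

The self-intersections of $c$ are not tangential. Equal directions are excluded by hypothesis, and opposite directions would force $\ell=0$ at an intermediate parameter. Hence only finitely many parameters $s_j$ are involved in self-intersections. For any other $s$, the points near $(s,0)$ share their image only with points of the support that stay away from the axis, where $e^{i\varphi/h}$ is exponentially small. The slabs $|s-s_j|<\eps$ contribute $O(\eps h^{(n-1)/2})$ to the squared norms, because $\iota$ has bounded multiplicity on the support. This proves the claim.

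Finally, $\Psi_h/\|\Psi_h\|$ concentrates on the null set $c(I)$, so it tends weakly to zero.
\end{proof}

\section{Pseudomodes for non-exceptional signatures}\label{sgen}

\subsection{Admissible metrics}
Let $M$ be closed. The null vectors with $\nu=1$ form a compact bundle $\mathcal N$ over $M$ with fibre $S^{p-1}\times S^{q-1}$. Parametrising null geodesics by $\dd t=\nu\,\dd s$ defines a complete flow $\phi_t$ on $\mathcal N$. We call a null geodesic \emph{closed} if its orbit in $\mathcal N$ is periodic.

\begin{assumption}\label{ass}
The non-periodic points of $\phi_t$ are dense in $\mathcal N$.
\end{assumption}

\begin{lemma}\label{generic}
Assumption~\ref{ass} holds for a residual set of metrics.
\end{lemma}

\begin{proof}
By the semi-Riemannian bumpy metric theorem \cite{BJP}, there is a residual set of metrics with the following property: along every periodic geodesic, the only periodic Jacobi fields are the constant multiples of the velocity. We show that this property fails if an open subset of $\mathcal N$ consists of periodic points.

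Take a small transversal $\Sigma$ to the flow in that subset. For a short interval $[a,b]\subset(0,\infty)$ with rational endpoints, the points of $\Sigma$ having a period in $[a,b]$ form a closed set. By Baire's theorem one of these sets has interior. After shrinking $\Sigma$, we may therefore assume that a smooth return map of $\Sigma$ is the identity.

Let $\widetilde\Sigma\subset T^*M$ be the cone over $\Sigma$. The corresponding return map of the geodesic flow on $\widetilde\Sigma$ has the form $\xi\mapsto\kappa(\xi)\xi$ with $\kappa>0$. It multiplies the tautological one-form $\alpha$ by $\kappa$. It also preserves $\alpha$, because on the null cone $\alpha$ is flow invariant and annihilates the generator. Since $\dd\alpha$ is non-degenerate on $\widetilde\Sigma$, we get $\kappa=1$. Thus $\Sigma$ parametrises a smooth family of periodic geodesics. Rescaling them to period one and differentiating along $\Sigma$ gives a forbidden Jacobi field.
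\end{proof}

\subsection{Auxiliary steps}
Fix a null geodesic $c$, parametrised by $t\in\R$. Use parallel transport to identify all tangent and spinor spaces along $c$ with those at $t=0$. Then $\ell$ and $\K$ are constant, while $T$ and the Hermitian product vary. On $\K$ put
\[
(\psi,\chi)_t:=\nu^{-1}(\psi,\chi)_{c(t)} .
\]
Changing variables in \eqref{R} gives
\begin{equation}\label{Rt}
\mathcal R(c,\psi)=\frac{\int|\partial_t\psi|_t^2\,\dd t}{\int|\psi|_t^2\,\dd t}.
\end{equation}
By compactness of $\mathcal N$, there is $C_0$ independent of $c$ with $|\cdot|_{t'}\le C_0|\cdot|_t$ whenever $|t-t'|\le1$.

We need two properties of these products. First, define a sesquilinear form on $\K$ by $\beta(\gamma(\ell)a,\chi):=2(Ja,\chi)$. By \eqref{K} it is well defined, and by \eqref{J} it is independent of $t$. Taking $a\in\K^\perp$ and using \eqref{K} again, we see that
\begin{equation}\label{beta}
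\beta(\psi,\chi)=(\mathsf U_t\psi,\chi)_t\quad\text{with $\mathsf U_t$ unitary for }(\cdot,\cdot)_t .
\end{equation}
In particular, the Gram determinant of $(\cdot,\cdot)_t$ in a fixed basis is independent of $t$.

Second, $\K$ is a Clifford module for the screen $W:=\ell^\perp/\R\ell$, and it is irreducible because its dimension is $2^{\lfloor(n-2)/2\rfloor}$. Let $\Pi$ be a maximal time-like subspace of $W$. Call a Hermitian product on $\K$ \emph{adapted to} $\Pi$ if $\gamma(v)$ is Hermitian for $v\in\Pi$ and skew-Hermitian for $v\in\Pi^\perp$. By Schur's lemma, such a product is unique up to a factor. The product $(\cdot,\cdot)_t$ is adapted to the image $\Pi_t$ of $T_{c(t)}\cap\ell^\perp$ in $W$.

A \emph{boost at} $\Pi$ is an element of $\mathfrak{so}(W)$ that maps $\Pi$ into $\Pi^\perp$ and $\Pi^\perp$ into $\Pi$. By the Cartan decomposition, every maximal time-like subspace is $e^Y\Pi$ for a unique boost $Y$ at $\Pi$, which depends continuously on the two subspaces. Given $L\ge1$, there is thus a unique midpoint $\Pi_*$, together with a boost $Y$ at $\Pi_*$, such that
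\begin{equation}\label{mid}
\Pi_{\pm L}=e^{\pm Y}\Pi_* .
\end{equation}
Let $\mu_1\ge\dots\ge\mu_{p-1}\ge0$ be the singular values of $Y:\Pi_*\to\Pi_*^\perp$.

\begin{lemma}\label{neutral}
If $\sum_i\eps_i\mu_i=0$ for some signs $\eps_i=\pm1$, then there is $\psi$ with $\mathcal R(c,\psi)\le4C_0^2/L$. For $p=1$ the sum is empty and the hypothesis always holds.
\end{lemma}

\begin{proof}
Choose orthonormal $e_i\in\Pi_*$ and $f_i\in\Pi_*^\perp$ with $Ye_i=\mu_if_i$. The operator
\[
\widehat Y:=\tfrac12\sum_{i=1}^{p-1}\mu_i\gamma(f_i)\gamma(e_i)
\]
on $\K$ is traceless and satisfies $[\widehat Y,\gamma(v)]=\gamma(Yv)$. The product $(\psi,\chi)_*:=(e^{\widehat Y}\psi,e^{\widehat Y}\chi)_L$ is adapted to $\Pi_*$, so $\widehat Y$ is Hermitian for it. By uniqueness of adapted products and equality of the determinants,
\[
(\psi,\chi)_{\pm L}=(e^{\mp2\widehat Y}\psi,\chi)_* .
\]
The operators $\gamma(f_i)\gamma(e_i)$ are commuting involutions. Since $\gamma(e_i)$ anticommutes with the $i$-th of them and commutes with the others, every sign pattern occurs in their joint spectrum. By hypothesis there is thus $\psi_1\in\ker\widehat Y$ with $|\psi_1|_*=1$, and
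\[
(\psi_1,\cdot)_L=(\psi_1,\cdot)_{-L}=(\psi_1,\cdot)_* .
\]
Define $\psi_2$ by $\beta(\psi_2,\cdot)=(\psi_1,\cdot)_*$. Then \eqref{beta} gives $|\psi_1|_{\pm L}=|\psi_2|_{\pm L}=1$ and
\[
1=\beta(\psi_2,\psi_1)\le|\psi_1|_t\,|\psi_2|_t\qquad\text{for all }t .
\]
Hence $\int_{-L}^L|\psi_j|_t^2\,\dd t\ge2L$ for $j=1$ or $j=2$. Take $\psi:=\chi(t)\psi_j$, where $\chi=1$ on $[-L,L]$, $\operatorname{supp}\chi\subset(-L-1,L+1)$ and $|\chi'|\le2$. The numerator in \eqref{Rt} is then at most $8C_0^2$.
\end{proof}

The next proposition will force the hypothesis of Lemma~\ref{neutral} to hold for some geodesic. Its last step follows the use of Steenrod squares on truncated projective spaces in \cite{SW}. We refer to \cite{MS} for characteristic classes.

\begin{proposition}\label{top}
Let $2\le p\le q$. Suppose that linear maps $\Theta(x,y):x^\perp\to y^\perp$ depend continuously on $(x,y)\in S^{p-1}\times S^{q-1}$ and satisfy $\Theta(-x,-y)=-\Theta(x,y)$. If no signed sum of the singular values $\mu_1\ge\dots\ge\mu_{p-1}$ of $\Theta$ vanishes anywhere, then $(p,q)$ is exceptional.
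\end{proposition}

\begin{proof}
\emph{Step 1: a gap of odd index.} Put $\mu_p:=0$ and $m:=2\lfloor p/2\rfloor$. By connectedness, the sign $f(\eps)$ of $\sum_{i\le m}\eps_i\mu_i$ does not depend on $(x,y)$. If $\mu_d=\mu_{d+1}$ at some point, then $f$ is invariant under exchanging $\eps_d$ and $\eps_{d+1}$. If this happened for every odd $d<m$, the alternating sign vector would satisfy $f(\eps)=f(-\eps)$, which is absurd. So there is an odd $d\le p-1$ with $\mu_d>\mu_{d+1}$ everywhere.

Let $E\subset x^\perp$ be the spectral subspace of $\Theta^*\Theta$ for its $d$ largest eigenvalues, and let $F:=\Theta E\subset y^\perp$. These are vector bundles of rank $d$. The tangent bundle of an even-dimensional sphere has no subbundle of odd rank, since its integral Euler class would then be torsion. Restricting $E$ and $F$ to the two factors, we conclude that $p$ and $q$ are even.

\emph{Step 2: vanishing of two classes.} The subspaces $x^\perp,y^\perp,E,F$ are unchanged by $(x,y)\mapsto(-x,-y)$. So they define bundles over $B:=(S^{p-1}\times S^{q-1})/\pm$. Let $\eta$ be the line bundle of the double cover, and let $w:=w_1(\eta)$. Then $x^\perp$ and $y^\perp$ have total Stiefel--Whitney class $(1+w)^{-1}$. Since $\Theta$ is odd, $F\cong E\otimes\eta$. Let $F'$ be the orthogonal complement of $F$ in $y^\perp$. Its rank $d':=q-1-d$ is even.

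First restrict everything to $\RP^{p-1}\subset B$, embedded by $x\mapsto(x,x)$. There $\Sq^1$ vanishes in even degrees, so Wu's formula gives
\begin{equation}\label{Wu}
w_{k+1}=w_1w_k\qquad\text{for every bundle and every even }k .
\end{equation}
From $w_{p-1}(x^\perp)=w^{p-1}\ne0$ we get $w_d(E)\ne0$, and then $w_1(E)=w$ by \eqref{Wu}. Thus $w_1(F)=w_1(E)+dw=0$, and $w_d(F)=0$ by \eqref{Wu}.

Next, $w_1(F')=w$, so \eqref{Wu} gives $w\,w_{d'}(F')=w_{d'+1}(F')=0$. As $p$ is even, multiplication by $w$ is injective in even degrees. Hence $w_{d'}(F')=0$. Also $w^{q-1}=w_d(F)w_{d'}(F')=0$, which forces $q>p$.

Now $d,d'\le q-2$. The space $B$ is an $S^{q-1}$-bundle over $\RP^{p-1}$, and our embedding is a section. Restriction to it is therefore an isomorphism in degrees at most $q-2$. Consequently,
\begin{equation}\label{van}
w_d(F)=0,\qquad w_{d'}(F')=0\qquad\text{on }B .
\end{equation}

\emph{Step 3: a relative Euler class.} Let $\mathbb D:=\{(x,y):|x|\le1,\ |y|=1\}/\pm$. This is a tubular neighbourhood of $\RP^{q-1}$ in $\RP^{p+q-1}$ with boundary $B$, and its complement retracts to $\RP^{p-1}$. So $H^*(\mathbb D,B)$ is the ideal generated by $w^p$ in $(\Z/2)[w]/(w^{p+q})$.

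Attach the unit disc bundle $\mathbb D_F$ of $F$ to $\mathbb D$ along its zero section $B$. Call the result $\mathbb D'$, and let $\Sigma\subset\mathbb D_F$ be the sphere bundle. The bundle $y^\perp$ extends to $\mathbb D'$. It has a section that is zero on $\mathbb D$ and tautological on $\mathbb D_F$, and so does not vanish on $\Sigma$. Pulling back the Thom class by this section, we obtain
\[
e\in H^{q-1}(\mathbb D',\Sigma),\qquad \Sq\,e=(1+w)^{-1}e .
\]
Consider the exact sequence of the triple $\Sigma\subset\mathbb D_F\subset\mathbb D'$:
\[
H^{k-1}(\mathbb D_F,\Sigma)\longrightarrow H^k(\mathbb D,B)\longrightarrow H^k(\mathbb D',\Sigma)\longrightarrow H^k(\mathbb D_F,\Sigma).
\]
The first arrow factors through $H^{k-1}(\mathbb D_F)$, where the Thom class of $F$ becomes $w_d(F)=0$. So the middle arrow is injective for all $k$. The last arrow sends $e$ to the Thom class of $F$ times $w_{d'}(F')$, which is zero by \eqref{van}. Thus $e$ comes from $H^{q-1}(\mathbb D,B)$. It is non-zero, because its image in $H^*(\mathbb D)=H^*(\RP^{q-1})$ is $w_{q-1}(y^\perp)=w^{q-1}$.

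Therefore $e=w^{q-1}$, and the formula for $\Sq\,e$ reads
\[
(1+w)^{q-1}w^{q-1}\equiv(1+w)^{-1}w^{q-1}\pmod{w^{p+q}} .
\]
Equivalently, $(1+w)^q\equiv1\pmod{w^{p+1}}$. If $2^j$ is the largest power of two dividing $q$, then $(1+w)^q=1+w^{2^j}+\cdots$. Hence $2^j>p$.
\end{proof}

\subsection{Main result}
\begin{theorem}\label{thmA}
Let $M$ be a closed spin manifold of non-exceptional signature, and let Assumption~\ref{ass} hold. For every $\lambda\in\C$ there are smooth spinors $\Psi_j$ with $\|\Psi_j\|=1$, $\Psi_j\to0$ weakly and $\|(D-\lambda)\Psi_j\|\to0$. In particular, $\sigma(D)=\C$ and $D-\lambda$ is never Fredholm.
\end{theorem}

\begin{proof}
Fix $L\ge1$ and a point of $M$. Write the vectors of $\mathcal N$ over this point as $\ell=x+y$, with unit vectors $x\in T$ and $y\in T^\perp$. The screen of $\ell$ is naturally $x^\perp\oplus y^\perp$, the complements being taken in $T$ and $T^\perp$, and $\Pi_0=x^\perp$.

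Let $p\ge2$. Replacing $\ell$ by $-\ell$ reverses the geodesic, so it exchanges $\Pi_L$ and $\Pi_{-L}$. In \eqref{mid} the midpoint $\Pi_*$ is therefore even in $\ell$, and $Y$ is odd. Let $Y_0$ be the boost at $\Pi_0$ with $e^{Y_0}\Pi_0=\Pi_*$, which is even in $\ell$. Then
\[
\Theta(x,y):=e^{-Y_0}Ye^{Y_0}\big|_{x^\perp}:x^\perp\to y^\perp
\]
is continuous and odd, with singular values $\mu_i$. By Proposition~\ref{top}, a signed sum of the $\mu_i$ vanishes for some $\ell$. For $p=1$ this is automatic.

Lemma~\ref{neutral} now gives a pair $(c,\psi)$ with $\mathcal R(c,\psi)\le4C_0^2/L$. Extend $\psi$ smoothly to sections of $\K$ along nearby null geodesic segments. The quotient \eqref{R} varies continuously. By Assumption~\ref{ass} we may thus take $c$ non-closed, with $\mathcal R(c,\psi)\le5C_0^2/L$. Apply Proposition~\ref{pseudo}, let $L\to\infty$, and pass to a diagonal sequence.
\end{proof}

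\subsection{Applications and examples}
\begin{example}[Closed null geodesics]
Assumption~\ref{ass} cannot be omitted. Take the product of unit spheres $S^p\times S^q$, with the metric reversed on the first factor, where $p\ge2$ and $n$ is odd. All null geodesics are closed. By \eqref{D}, the operator $D^2$ is the difference of the squared Dirac operators of the factors. Its eigenvalues are
\[
(j+q/2)^2-(l+p/2)^2,\qquad j,l=0,1,2,\dots,
\]
and have modulus at least $\frac12(j+l+n/2)$. So $D^2$ has an inverse mapping $L^2$ to $H^1$, and $D$ is surjective. By \eqref{Krein} it is also injective, so $0\notin\sigma(D)$. By Theorem~\ref{main}, arbitrarily small perturbations of this metric make the spectrum equal to $\C$.
\end{example}

On a non-compact manifold, the freedom in choosing $T$ produces pseudomodes in every signature.

\begin{proposition}\label{wild}
Let $M$ be a non-compact spin manifold with a time-like bundle $T_1$ whose Riemannian metric is complete. Then there is a time-like bundle $T_2$ whose Riemannian metric is complete and for which $\sigma(D)=\C$.
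\end{proposition}

\begin{proof}
Choose small balls $O_j$, $j\ge1$, at mutual distances at least one for the given metric. In each of them choose an embedded null geodesic segment $c_j$. Let $T_2$ be parallel along $c_j$, and boosted so that the constant $\nu$ is as large as we wish. Maximal time-like subspaces are the graphs of linear maps $T_1\to T_1^\perp$ of norm less than one. By a partition of unity we can therefore extend $T_2$ so that it equals $T_1$ outside the balls.

The Hermitian product of $T_2$ is parallel along $c_j$. For $\psi=\chi(s)\psi_0$ with $\psi_0$ parallel, we get $\mathcal R(c_j,\psi)=\nu^{-2}\int|\chi'|^2/\int|\chi|^2$. We choose $\nu$ so that this is less than $1/j$. Proposition~\ref{pseudo} then shows that every $\lambda$ is in the spectrum. A curve of finite length for the new metric meets only finitely many balls, so the new metric is complete.
\end{proof}

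\section{Discrete spectrum for exceptional signatures}\label{sexc}

\subsection{The manifolds}
We use the following triples of groups, in which $K$ is a maximal compact subgroup of $G$ and $K/V$ is the sphere $S^p$:
\[
\begin{array}{c|c|c|c}
G&K&V&(p,q)\\\hline
\mathrm{Sp}(1,k)&\mathrm{Sp}(1)\times\mathrm{Sp}(k)&\mathrm U(1)\times\mathrm{Sp}(k)&(2,4k)\\
\mathrm{Sp}(2,k)&\mathrm{Sp}(2)\times\mathrm{Sp}(k)&\mathrm{Sp}(1)\times\mathrm{Sp}(1)\times\mathrm{Sp}(k)&(4,8k)\\
\mathrm F_{4(-20)}&\mathrm{Spin}(9)&\mathrm{Spin}(8)&(8,16)
\end{array}
\]
Decompose $\mathfrak g=\fv\oplus\fz\oplus\fp$ orthogonally for the Killing form, with $\mathfrak k=\fv\oplus\fz$. Then $\dim\fz=p$, $\dim\fp=q$, $[\fz,\fz]\subset\fv$ and $[\fp,\fp]\subset\mathfrak k$. For $Z\in\fz$ let $j_Z:=\operatorname{ad}Z|_\fp$. In the three cases, $j_Z$ is respectively:
\begin{enumerate}[a)]
\item multiplication of $\mathbb H^k$ by an imaginary quaternion orthogonal to $i$;
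\item multiplication of $\mathbb H^{2\times k}$ by $\big(\begin{smallmatrix}0&z\\-\bar z&0\end{smallmatrix}\big)$, where $z\in\mathbb H$;
\item Clifford multiplication of the spin module $\R^{16}$ by $ve_9$, where $v\in\R^8$.
\end{enumerate}
In each case $j_Z^2$ is a negative scalar for $Z\ne0$, and $\fz$ is an irreducible $V$-module. Hence a positive multiple $b$ of the Killing form satisfies $j_Z^2=b(Z,Z)$. Let $\langle\cdot,\cdot\rangle$ be $b$ on $\fp$ and $-b$ on $\fz$. Then $j_Z$ is skew. Polarisation and the invariance of $b$ give, for $X\in\fp$,
\begin{equation}\label{Cl}
j_Zj_{Z'}+j_{Z'}j_Z=-2\langle Z,Z'\rangle,\qquad [X,j_ZX]_\fz=-|X|^2Z .
\end{equation}

Let $\Gamma\subset G$ be a torsion-free cocompact lattice, which exists by \cite{Borel}. On $M:=\Gamma\backslash G/V$ consider the locally homogeneous metric
\begin{equation}\label{g0}
g_0(X+Z,X+Z):=|X|^2-\tfrac43|Z|^2 ,
\end{equation}
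with $T$ given by $\fz$. In the first case $M$ is the twistor space of a quaternionic hyperbolic manifold.

The isotropy representation of $V$ lifts to $\mathrm{Spin}_0(p,q)$. In the last two cases this is because $V$ is simply connected. In the first case the weights of $\mathrm U(1)$ on $\fz\oplus\fp$ add up to the even number $2+2k$. So $M$ is a closed spin manifold.

If $g$ is close to $g_0$, the square root of $g_0^{-1}g$ identifies the orthonormal frames, and thus the spinor bundles, of the two metrics. The Dirac operator $D_g$ then acts on a fixed bundle, and its coefficients depend continuously on $g$ in $C^\infty$.

\subsection{Main result}
\begin{theorem}\label{thmB}
For all $g$ in a neighbourhood of $g_0$, the operator $D_g-\lambda$ is Fredholm of index zero for every $\lambda\in\C$. The spectrum of $D_g$ consists of isolated eigenvalues of finite algebraic multiplicity.
\end{theorem}

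By Lemma~\ref{generic}, this neighbourhood contains metrics satisfying Assumption~\ref{ass}. So Theorem~\ref{thmA} fails in these signatures.

\subsection{Intermediate steps}
The coefficient $\frac43$ in \eqref{g0} is chosen so that the screen undergoes a pure boost.

\begin{lemma}\label{hyp}
Along every geodesic of $g_0$, the lengths $|X|$ and $|Z|$ of the components of the velocity are constant. There is $L>0$ such that every parallel spinor along a null geodesic with $|X|=1$ satisfies
\[
|\psi(L)|^2+|\psi(-L)|^2\ge3|\psi(0)|^2 .
\]
\end{lemma}

\begin{proof}
Lift a curve to $G$ with left logarithmic derivative $X+Z\in\fp\oplus\fz$. The Levi-Civita connection takes the form $\nabla_sv=\dot v+\Lambda(X+Z)v$, see \cite[Ch.~X]{KoNo}, where
\[
\Lambda(X)X'=\tfrac12[X,X']_\fz,\quad\Lambda(X)Z'=-\tfrac23j_{Z'}X,\quad\Lambda(Z)X'=\tfrac13j_ZX',\quad\Lambda(Z)Z'=0 .
\]
Indeed, these maps are $g_0$-skew, and $\Lambda(v)v'-\Lambda(v')v$ is the component of $[v,v']$ in $\fp\oplus\fz$. The geodesic equations are thus
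\[
\dot Z=0,\qquad\dot X=\tfrac13j_ZX ,
\]
which proves the first assertion.

Let $|X|=1$ and $|Z|^2=\frac34$. For constant $Z'\in\fz$, \eqref{Cl} gives
\begin{equation}\label{transport}
\nabla_sZ'=-\tfrac23j_{Z'}X,\qquad\nabla_s(j_{Z'}X)=-\tfrac23\langle Z,Z'\rangle X-\tfrac12Z' .
\end{equation}
Choose an orthonormal basis $Z_1,\dots,Z_{p-1}$ of $Z^\perp\subset\fz$, and put $e_i:=\frac{\sqrt3}2Z_i$ and $f_i:=j_{Z_i}X$. These vectors are $g_0$-orthonormal and orthogonal to $Z$, $X$ and $j_ZX$. By \eqref{transport},
\[
\nabla_se_i=-f_i/\sqrt3,\qquad\nabla_sf_i=-e_i/\sqrt3 .
\]
Taking $Z'=Z$ in \eqref{transport}, we also find
\[
\nabla_sZ=-\tfrac23j_ZX,\qquad\nabla_s(j_ZX)=-\tfrac12(X+Z),\qquad\nabla_s(X+Z)=0 .
\]
So the connection matrix on the span of $Z,X,j_ZX$ is constant and nilpotent. The orthogonal complement of all these vectors is parallel and lies in $\fp$. Choose a parallel orthonormal frame in it.

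After normalising and adjusting orientations, we have an orthonormal frame adapted to $T\oplus T^\perp$. It lifts to a unitary trivialisation of $S$ along the geodesic, in which
\[
\nabla_s=\partial_s+\mathsf N+\mathsf Y,\qquad\mathsf Y=-\frac1{2\sqrt3}\sum_{i=1}^{p-1}\gamma(f_i)\gamma(e_i).
\]
The matrices $\mathsf N$ and $\mathsf Y$ are constant, commute, and do not depend on the geodesic. The matrix $\mathsf N$ is nilpotent. The sum contains an odd number of commuting Hermitian involutions, so all eigenvalues of $\mathsf Y$ have modulus at least $1/(2\sqrt3)$. Since $\psi(s)=e^{-s\mathsf N}e^{-s\mathsf Y}\psi(0)$, we obtain for some $C$
\[
|\psi(L)|^2+|\psi(-L)|^2\gtrsim(1+L)^{-C}\cosh(L/\sqrt3)\,|\psi(0)|^2 .
\]
It remains to take $L$ large.
\end{proof}

We turn this growth into an estimate by a positive commutator argument. For the pseudodifferential calculus and G\aa rding's inequality, see \cite[Ch.~18]{Hormander}.

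\begin{lemma}\label{apriori}
There is a neighbourhood of $g_0$ with the following property. For every $\lambda\in\C$ there is $C_\lambda$ such that, for all $g$ in the neighbourhood and all $u$ in the domain of $D_g$,
\begin{equation}\label{est}
\|u\|\le C_\lambda\big(\|(D_g-\lambda)u\|+\|u\|_{-1/2}\big).
\end{equation}
\end{lemma}

\begin{proof}
Identify vectors and covectors by $g_0$. By Lemma~\ref{hyp}, the geodesic flow preserves the sphere bundle $\{|\xi|_r^2=2\}$, whose null vectors are those with $|X|=1$. On this bundle define a smooth Hermitian symbol $a$ by
\[
(a(\xi)\psi(0),\psi(0)):=\int_0^L\big(|\psi(s)|^2-|\psi(-s)|^2\big)\,\dd s,
\]
where $\psi$ is parallel along the geodesic with initial velocity $\xi$. Extend $a$ homogeneously of degree $-1$. Along null geodesics in the sphere bundle, Lemma~\ref{hyp} gives
\begin{equation}\label{Lyap}
\frac{\dd}{\dd s}(a\psi,\psi)=|\psi(s+L)|^2+|\psi(s-L)|^2-2|\psi(s)|^2\ge|\psi(s)|^2 .
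\end{equation}

Let $A$ be a symmetric pseudodifferential operator with principal symbol $a$, and let $R$ have principal symbol $|\xi|_r^{-2}$. With $P_g:=D_g^2$ and adjoints taken in the $L^2$ product of $g_0$, put
\[
Q_g:=i(P_g^*A-AP_g)+C_1(RP_g)^*RP_g .
\]
The principal symbol of $P_g$ is real and scalar, so $Q_g$ has order zero. For the same reason, $Q_g\to Q_{g_0}$ in operator norm as $g\to g_0$.

In a local unitary frame write $\nabla=\dd+\omega$. By \eqref{D}, the operator $P_{g_0}$ has principal symbol $\mathsf p=g_0(\xi,\xi)$ and subprincipal symbol $-2i\omega(\xi)$. The first term of $Q_{g_0}$ therefore has principal symbol
\[
\{\mathsf p,a\}-2\big(\omega(\xi)^*a+a\,\omega(\xi)\big).
\]
Parallel spinors satisfy $\dot\psi=-\omega(\xi)\psi$. So the quadratic form of this matrix is twice the left-hand side of \eqref{Lyap}, and it is positive definite on the null cone. The second term of $Q_{g_0}$ has principal symbol $C_1\mathsf p^2|\xi|_r^{-4}$. For large $C_1$ the sum is positive definite everywhere.

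G\aa rding's inequality and the norm continuity of $Q_g$ now give, uniformly for $g$ near $g_0$ and for smooth $u$,
\[
\|u\|^2\lesssim|(Q_gu,u)_{L^2}|+\|u\|_{-1/2}^2\lesssim\|P_gu\|_{-1}\|u\|+\|P_gu\|_{-1}^2+\|u\|_{-1/2}^2 .
\]
Hence $\|u\|\lesssim\|P_gu\|_{-1}+\|u\|_{-1/2}$. Since $P_g=(D_g+\lambda)(D_g-\lambda)+\lambda^2$, this proves \eqref{est} for smooth $u$. Smooth spinors form a core, so the lemma follows.
\end{proof}

A Fredholm family might still be nowhere invertible. To exclude this we combine $D^2$ with the Casimir operator into an elliptic operator. Relations of this kind are used for pseudo-Riemannian Laplacians in \cite{KaKo}.

\begin{lemma}\label{count}
The operator $D_{g_0}$ has at most countably many eigenvalues.
\end{lemma}

\begin{proof}
Spinor fields are $V$-equivariant functions from $\Gamma\backslash G$ to the spin module. On them, $D_{g_0}$ is a combination of left-invariant vector fields with constant matrix coefficients, plus a constant matrix. Since $\Gamma$ is cocompact, $L^2(\Gamma\backslash G)$ is a countable orthogonal sum of irreducible representations $\pi$. The corresponding projections preserve equivariance and commute with $D_{g_0}$. The Casimir operator $\Omega$ of $b$ acts on $\pi$ as a scalar $c_\pi$.

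On $M$, the operators $D_{g_0}^2$ and $\Omega$ have the principal symbols $|\xi_\fp|^2-\frac34|\xi_\fz|^2$ and $-|\xi_\fp|^2+|\xi_\fz|^2$. So
\[
\mathscr L:=8D_{g_0}^2+7\Omega
\]
has principal symbol $|\xi_\fp|^2+|\xi_\fz|^2$. It is a first order perturbation of a Laplacian, and its spectrum is discrete.

If $D_{g_0}u=\lambda u$ with $u\ne0$, then some projection $u_\pi$ is non-zero. It satisfies $\mathscr Lu_\pi=(8\lambda^2+7c_\pi)u_\pi$ in the sense of distributions, and it is smooth by ellipticity. Thus $8\lambda^2+7c_\pi\in\sigma(\mathscr L)$, which leaves countably many values of $\lambda$.
\end{proof}

\subsection{Proof of the main result}
\begin{proof}[Proof of Theorem~\ref{thmB}]
The embedding $L^2\subset H^{-1/2}$ is compact. So \eqref{est} shows that $D_g-\lambda$ has finite-dimensional kernel and closed range for every $\lambda$. By \eqref{Krein}, the same is true of its adjoint. Hence $D_g-\lambda$ is Fredholm. Its index does not depend on $\lambda$, and at $\lambda=0$ it is zero by \eqref{Krein}.

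By Lemma~\ref{count}, we can choose $\lambda_0$ that is not an eigenvalue of $D_{g_0}$. Suppose that $g_j\to g_0$ and $D_{g_j}u_j=\lambda_0u_j$ with $\|u_j\|=1$. By \eqref{est}, the norms $\|u_j\|_{-1/2}$ are bounded below. A subsequence thus converges weakly to some $u\ne0$, and $D_{g_0}u=\lambda_0u$. This is a contradiction.

So $D_g-\lambda_0$ is injective, and therefore invertible, for all $g$ near $g_0$. The analytic Fredholm theorem completes the proof.
\end{proof}

\subsection{Application to the choice of the time-like bundle}
\begin{proof}[Proof of Theorem~\ref{depend}]
Take $G=\mathrm{Sp}(1,1)$, the double cover of $\mathrm{SO}_0(1,4)$. By \cite{Millson} there is a closed hyperbolic four-manifold with positive first Betti number. Lifting its fundamental group to $G$ and passing to a subgroup of finite index, we obtain a torsion-free cocompact lattice $\Gamma$ that surjects onto $\Z$. Let $\widetilde M\to M$ be the corresponding infinite cyclic cover. Let $T_1$ be the lift of $T$, whose Riemannian metric is complete. Proposition~\ref{wild} provides $T_2$.

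It remains to compute the measure of the spectrum for $T_1$. Let $\alpha$ be a real closed one-form on $M$ representing the surjection. By Floquet decomposition, the Dirac operator of $\widetilde M$ is the direct integral of the operators
\[
D_\theta:=D_{g_0}+i\theta\gamma(\alpha),\qquad\theta\in[0,2\pi].
\]
Since $D_\theta-D_{\theta'}$ has norm $O(|\theta-\theta'|)$, its spectrum is contained in $\bigcup_\theta\sigma(D_\theta)$.

Each $D_\theta$ is the Dirac operator twisted by a flat Hermitian line bundle. Twisting changes neither the norms of parallel spinors nor \eqref{Krein}. So Lemmata~\ref{hyp} and~\ref{apriori} remain valid. Lemma~\ref{count} also remains valid, with $L^2(\Gamma\backslash G)$ replaced by the representation induced from a unitary character of $\Gamma$. Thus $D_\theta-\lambda$ is Fredholm of index zero for all real $\theta$, and each $\sigma(D_\theta)$ is discrete.

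The family $D_\theta-\lambda$ is holomorphic in $(\theta,\lambda)$. By reduction to finite dimensions, the set
\[
\{(\theta,\lambda)\in\R\times\C:\lambda\in\sigma(D_\theta)\}
\]
is locally the zero set of an analytic determinant. Its fibres over $\theta$ are discrete, so it is a real analytic set of dimension at most one. Its projection to $\C$ therefore has measure zero.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Baum81} H.~Baum, \emph{Spin-Strukturen und Dirac-Operatoren \"uber pseudoriemannschen Mannigfaltigkeiten}, Teubner, Leipzig, 1981.
\bibitem{Baum94} H.~Baum, A remark on the spectrum of the Dirac operator on pseudo-Riemannian spin manifolds, preprint, SFB 288, Berlin, 1994.
\bibitem{BJP} L.~Biliotti, M.~A.~Javaloyes and P.~Piccione, On the semi-Riemannian bumpy metric theorem, \emph{J. London Math. Soc.} 84 (2011), 1--18.
\bibitem{Borel} A.~Borel, Compact Clifford--Klein forms of symmetric spaces, \emph{Topology} 2 (1963), 111--122.
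\bibitem{CL} C.~Chicone and Y.~Latushkin, \emph{Evolution Semigroups in Dynamical Systems and Differential Equations}, Amer. Math. Soc., Providence, 1999.
\bibitem{Davies} E.~B.~Davies, Semi-classical states for non-self-adjoint Schr\"odinger operators, \emph{Comm. Math. Phys.} 200 (1999), 35--41.
\bibitem{Dencker} N.~Dencker, On the propagation of polarization sets for systems of real principal type, \emph{J. Funct. Anal.} 46 (1982), 351--372.
\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand and M.~Zworski, Pseudospectra of semiclassical (pseudo-)differential operators, \emph{Comm. Pure Appl. Math.} 57 (2004), 384--415.
\bibitem{Hormander} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, Berlin, 1985.
\bibitem{KaKo} F.~Kassel and T.~Kobayashi, Spectral analysis on standard locally homogeneous spaces, arXiv:1912.12601.
\bibitem{KK} I.~Kath and M.~Kraus, The cubic Dirac operator on compact quotients of the oscillator group, arXiv:2307.01934.
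\bibitem{KoNo} S.~Kobayashi and K.~Nomizu, \emph{Foundations of Differential Geometry II}, Interscience, New York, 1969.
\bibitem{KN} D.~Krej\v{c}i\v{r}\'{\i}k and T.~Nguyen Duc, Pseudomodes for non-self-adjoint Dirac operators, arXiv:2011.09433.
\bibitem{Millson} J.~J.~Millson, On the first Betti number of a constant negatively curved manifold, \emph{Ann. of Math.} 104 (1976), 235--247.
\bibitem{MS} J.~W.~Milnor and J.~D.~Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.
\bibitem{Ralston} J.~Ralston, Gaussian beams and the propagation of singularities, in \emph{Studies in Partial Differential Equations}, MAA Stud. Math. 23, 1982, 206--248.
\bibitem{Reincke} M.~Reincke, Remarks on the spectrum of the Dirac operator of pseudo-Riemannian spin manifolds, arXiv:1601.05376.
\bibitem{SW} N.~E.~Steenrod and J.~H.~C.~Whitehead, Vector fields on the $n$-sphere, \emph{Proc. Nat. Acad. Sci. U.S.A.} 37 (1951), 58--63.
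\bibitem{Strohmaier} A.~Strohmaier, On noncommutative and pseudo-Riemannian geometry, \emph{J. Geom. Phys.} 56 (2006), 175--195.
\end{thebibliography}
\end{document}
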